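\documentclass[11pt]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[ruled,vlined]{algorithm2e}
\usepackage[nohead,margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{assumption}{Assumption}[section]
\newtheorem{remark}{Remark}[section]
\allowdisplaybreaks
\numberwithin{equation}{section}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\prox}{\operatorname{prox}}

\begin{document}

\title{On the convergence of variance reduced gradient with a fixed order for linear inverse problems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Stochastic variance reduced gradient (SVRG) can solve a linear inverse problem with $n$ equations up to $n$ times faster than the Landweber method. The standard proofs of this gain draw new random indices in every epoch, whereas reconstruction codes often sweep through the data in one fixed order. We prove that a fixed order retains the gain up to logarithmic factors. For compact operators this holds for all but a small fraction of the orders, and for the Radon transform it holds for the explicit golden ratio order. The same order works simultaneously for all data, initial guesses and convex penalties. The resulting deterministic cyclic method has the complexity of randomized SVRG and, with extrapolation, that of optimal randomized incremental methods. Without a penalty, the discrepancy principle makes it an order-optimal regularization method in the classical worst-case sense, up to the benchmark source condition. The analysis combines a spectral approximation on the space of inner loop trajectories with an \textit{a priori} estimate of their regularity in time.
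\end{abstract}

\section{Introduction}

This work concerns iterative methods that process one equation at a time for the linear inverse problem
\begin{equation}\label{eqn:lininv}
Ax=y_\dag,\qquad Ax:=(A_0x,\ldots,A_{n-1}x)\in Y=Y_0\times\cdots\times Y_{n-1}.
\end{equation}
Here $n\geq2$, and the $A_i:X\to Y_i$ are bounded linear operators between real Hilbert spaces, with $L:=\max_i\|A_i\|^2>0$. We denote by $x_\dag$ the solution closest to the initial guess $x_0$. The available data $y^\delta$ satisfy $\|y^\delta-y_\dag\|\leq\delta$. Prior information, e.g., nonnegativity, sparsity or small total variation, is encoded by a proper, convex and lower semicontinuous penalty $R$, which may be zero. This leads to the objective
\[
F(x)=J(x)+R(x),\qquad J(x)=\frac1{2n}\|Ax-y^\delta\|^2 .
\]

Stochastic variance reduced gradient (SVRG) \cite{JohnsonZhang,XiaoZhang} computes the gradient $J'$ at an anchor point, and then takes many cheap steps, each of which involves one randomly drawn equation. With step sizes of order $L^{-1}$, one epoch does the work of about $\|A\|^2/L$ Landweber iterations. In tomography this ratio is of order $n$; see the survey \cite{Survey}.

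In imaging, however, the equations are traditionally visited cyclically, in an order chosen once \cite{HermanMeyer,HudsonLarkin,Kohler}. It has long been observed that the order has a large effect on the speed \cite{HamakerSolmon,Natterer}. We therefore ask whether the acceleration needs fresh randomness at all, or only a good order. The method under study, called cyclic SVRG (cSVRG), is given in Algorithm \ref{alg:csvrg}. It is the proximal SVRG of Xiao and Zhang \cite{XiaoZhang}, with the random indices replaced by a fixed permutation $(i_0,\ldots,i_{n-1})$ of $\{0,\ldots,n-1\}$, which we call the \emph{order}. As usual, $\prox_{\eta R}(v)$ is the minimizer of $\eta R+\frac12\|\cdot-v\|^2$. One outer iteration is called a \emph{sweep}. It applies every $A_i$ and $A_i^*$ twice and evaluates $n$ proximal maps.

\medskip
\begin{algorithm}[H]
\SetAlgoLined
Choose $x_0\in\operatorname{dom}R$, an order $(i_0,\ldots,i_{n-1})$ and step sizes $\{\eta_K\}_{K\geq0}$\\
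\For{$K=0,1,\cdots$}{
set $g_K=J'(x_K)$ and $z_0=x_K$\\
\For{$t=0,1,\cdots,n-1$}{
$z_{t+1}=\prox_{\eta_KR}\big(z_t-\eta_K(A_{i_t}^*A_{i_t}(z_t-x_K)+g_K)\big)$
}
set $x_{K+1}=n^{-1}\sum_{t=1}^nz_t$
}
\caption{Cyclic SVRG (cSVRG).\label{alg:csvrg}}
\end{algorithm}
\medskip

The regularization theory of SVRG with independent sampling was developed in \cite{JinZhouZou,JinChen,JinZhou}; see also \cite{JinZhouDP} for the discrepancy principle. Jin and Zhou \cite{JinZhou} also proved rates in the uniform sense, i.e., along every index sequence, and these cover a fixed order. But for $n$ inner steps their result requires a step size below $n^{-1/2}\|A\|^{-2}$, so that an epoch does less than one Landweber iteration.

The optimization literature has the same gap. Let $F$ be $\mu$-strongly convex with $L/\mu\geq n$, which is the relevant regime for small regularization parameters. The bounds for variance reduced methods with a cyclic or once shuffled order in \cite{IAG,Huang,Malinovsky} then need at least of the order of $L/\mu$ passes through the data, while independent sampling needs $L/(n\mu)$ passes. Shamir \cite{Shamir} obtained the fast rate for regularized least squares after one shuffle, provided that no equation is used twice in the inner loops; this restricts $L/\mu$ to be below $n$. The work \cite{Reuse} reuses random samples across subproblems, which are solved to high accuracy and perturbed by fresh noise. For the Kaczmarz and Gauss--Seidel methods, reordering improves the worst-case bounds by a logarithmic factor \cite{OswaldZhou}. However, Sun and Ye \cite{SunYe} found a permutation invariant example in which the cyclic method is about $n^2$ times slower than the randomized one.

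We show that with variance reduction this gap closes, up to logarithmic factors. Theorem \ref{thm:order} proves that most orders are \emph{balanced} in a precise sense, and that so is the golden ratio order for the Radon transform. Theorem \ref{thm:main} proves that in a balanced order every sweep achieves half of the decrease guaranteed by an exact proximal point step of length $n\eta_K$. Corollary \ref{cor:rate} deduces the complexity bounds of randomized and of accelerated randomized SVRG, and Theorem \ref{thm:reg} gives order optimality under the discrepancy principle. Once the order is fixed, no statement involves an expectation or a probability. To our knowledge, this is the first proof that a cyclic method attains a nearly $n$-fold acceleration over the Landweber method for general ill-conditioned systems with $\|A\|^2$ of order $nL$, and in particular for penalized tomographic reconstruction with an explicit order.

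Section \ref{sec:main} states and discusses the results, and Section \ref{sec:conv} contains the convergence analysis. The examples in Section \ref{sec:ex} show that a good order, a logarithmic loss and variance reduction are all necessary. Section \ref{sec:conc} lists open questions. Balanced orders are constructed in Appendix \ref{app:order}.

\section{Main results and discussions}\label{sec:main}

We begin with the condition on the order. Let $\ell:=\log_2(2n)$ and
\[
B=n^{-1}A^*A,\qquad \|x\|_B^2=\langle Bx,x\rangle,\qquad H_t=A_{i_t}^*A_{i_t},\qquad N_t=B-H_t .
\]
Then $\|B\|\leq L$ and $\sum_tH_t=nB$. A \emph{path} is an element $\phi=(\phi_0,\ldots,\phi_{n-1})\in X^n$, extended by zero to all $t\in\mathbb Z$. For $c>0$ we define
\[
[\phi]^2=\sup_{h=1,2,\ldots}\frac1h\sum_{t\in\mathbb Z}\|\phi_t-\phi_{t-h}\|^2,
\qquad
\tn{\phi}_c^2=[\phi]^2+c\sum_{t}\|\phi_t\|_B^2 .
\]
The quantity $[\phi]$ is a discrete Besov norm, which measures half a derivative in time.

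\begin{assumption}\label{ass}
The step sizes satisfy $0<\eta_K\leq c_0\leq L^{-1}$, and the order is \emph{$c_0$-balanced}, i.e., with $\varepsilon:=\frac1{100}$,
\begin{equation}\label{eqn:balance}
c_0\Big|\sum_{t=0}^{n-1}\langle N_t\phi_t,\psi_t\rangle\Big|\leq\varepsilon\,\tn{\phi}_{c_0}\tn{\psi}_{c_0}\qquad\forall\phi,\psi\in X^n.
\end{equation}
\end{assumption}

Condition \eqref{eqn:balance} says that a slowly varying path cannot distinguish the operators $H_t$ from their mean $B$. It involves neither the data nor the penalty. Since $c^{-1}\tn{\phi}_c^2$ is nonincreasing in $c$, it remains true if $c_0$ is replaced by any smaller positive number.

The first theorem shows that $c_0$ can be nearly as large as $L^{-1}$. Its second part concerns parallel beam tomography with $n$ equispaced views. There $X=L^2(\Omega)$, with $\Omega$ the unit disk, $Y_i=L^2\big((-1,1),(2\sqrt{1-s^2})^{-1}{\rm d}s\big)$, and
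\begin{equation}\label{eqn:radon}
(A_ix)(s)=\int_{\{\xi\in\Omega:\ \xi\cdot\omega_i=s\}}x,\qquad \omega_i=\big(\cos\tfrac{\pi i}n,\sin\tfrac{\pi i}n\big).
\end{equation}
For this system $L=1$ and $\|A\|^2=n$. We write $|k|_n$ for the distance from an integer $k$ to $n\mathbb Z$.

\begin{theorem}\label{thm:order}
There is an absolute constant $c_*>0$ with the following properties.
\begin{itemize}
\item[\rm(i)] Let the $A_i$ be compact, and let $d$ be the total number of their singular values that exceed $\sqrt{L/n}$. If $p\in(0,1)$ and
\[
c_0\leq\frac{c_*}{L\,\ell^2\ln(2nd/p)},
\]
then at least a fraction $1-p$ of the $n!$ orders is $c_0$-balanced.
\item[\rm(ii)] Let $A$ be given by \eqref{eqn:radon}. Suppose that the integer $q$ and the number $\kappa>0$ satisfy $|k|_n|qk|_n\geq n/\kappa$ for $0<k<n$. Then the order $i_t=qt\bmod n$ is $c_0$-balanced for $c_0\leq c_*/(\kappa\ell^2)$.
\end{itemize}
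\end{theorem}

For scalar equations we have $d\leq n$. If $q<n$ are consecutive Fibonacci numbers, then $\min_{0<k<n}|k|_n|qk|_n=n-q\geq n/3$ \cite[Chapter 5]{Niederreiter}. Thus (ii) applies with $\kappa=3$ to the golden ratio order, which was proposed for iterative reconstruction in \cite{Kohler}.

To state the main result, let
\begin{equation}\label{eqn:Gamma}
\Gamma_K:=F(x_K)-\min_{z\in X}\Big\{F(z)+\frac{1}{2n\eta_K}\|z-x_K\|^2\Big\}\geq0 .
\end{equation}
This is the decrease guaranteed by one exact proximal point step of length $n\eta_K$. For $R=0$, that step is one step of iterated Tikhonov regularization with the operator $A^*A+\eta_K^{-1}I$.

\begin{theorem}\label{thm:main}
Let Assumption \ref{ass} hold. Then for all data $y^\delta$, all penalties $R$ and all $x_0\in\operatorname{dom}R$,
\begin{equation}\label{eqn:main}
F(x_{K+1})\leq F(x_K)-\tfrac12\Gamma_K,\qquad K=0,1,\ldots.
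\end{equation}
\end{theorem}

In the absence of strong convexity we raise the step size gradually, in order to obtain constants independent of $n$. This plays the role of the growing epochs in \cite{AllenZhuYuan}. For $0<\theta\leq(32\ell^2)^{-1}$, let
\begin{equation}\label{eqn:schedule}
s_0=(nL)^{-1},\qquad \eta_K=\min(c_0,\theta s_K),\qquad s_{K+1}=s_K+\eta_K .
\end{equation}
Then $\eta_K=c_0$ for all $K\geq K_0:=\lceil2\theta^{-1}\ln(n/\theta)\rceil$, and $K_0=\mathcal O(\ell^3)$ if $\theta$ is of order $\ell^{-2}$.

\begin{corollary}\label{cor:rate}
Let Assumption \ref{ass} hold, let $x_*$ be a minimizer of $F$, and let $F_*=F(x_*)$.
\begin{itemize}
\item[\rm(i)] With the step sizes \eqref{eqn:schedule}, for any $K>K_0$,
\[
F(x_K)-F_*\leq\frac{2\|x_0-x_*\|^2+L^{-1}(F(x_0)-F_*)}{nc_0(K-K_0)} .
\]
\item[\rm(ii)] Let $F$ be $\mu$-strongly convex and $\eta_K=c_0$. With $\alpha=(nc_0)^{-1}$ and $\vartheta=\sqrt{\mu/(\mu+\alpha)}$,
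\[
F(x_K)-F_*\leq(1-\tfrac12\vartheta^2)^K(F(x_0)-F_*).
\]
\item[\rm(iii)] In the setting of {\rm(ii)}, let $u_0=v_0=x_0$. For $j\geq0$, let $a_j=(u_j+\vartheta v_j)/(1+\vartheta)$, let $u_{j+1}$ be the result of $\lceil4\ln(96\vartheta^{-2})\rceil$ sweeps started at $u_j$ with the penalty $R+\frac\alpha2\|\cdot-a_j\|^2$, and let $v_{j+1}=u_j+\vartheta^{-1}(u_{j+1}-u_j)$. Then
\[
F(u_j)-F_*\leq2(1-\tfrac14\vartheta)^{2j}(F(x_0)-F_*).
\]
\end{itemize}
\end{corollary}

\begin{remark}
Take the largest $c_0$ allowed by Theorem \ref{thm:order}, and let $\widetilde{\mathcal O}$ hide logarithmic factors. To reach the accuracy $\epsilon$, the three methods in Corollary \ref{cor:rate} need, respectively,
\[
\widetilde{\mathcal O}\Big(n+\frac{L\|x_0-x_*\|^2+F(x_0)-F_*}{\epsilon}\Big),\qquad
\widetilde{\mathcal O}\Big(n+\frac L\mu\Big),\qquad
\widetilde{\mathcal O}\Big(n+\sqrt{\frac{nL}\mu}\Big)
\]
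applications of the $A_i$ and $A_i^*$. The first two bounds are those of SVRG with independent sampling \cite{AllenZhuYuan,XiaoZhang}. The third is the optimal complexity of randomized incremental gradient methods \cite{LanZhou}. The outer loop in {\rm(iii)} is the known accelerated proximal point scheme \cite{Guler,Catalyst}. Its subproblems depend on the order, and it can be used here because Theorem \ref{thm:main} is uniform in the penalty.
\end{remark}

Next we take $R=0$ and regularize by early stopping. For $\tau>1$, the discrepancy principle selects
\[
K_\delta=\min\{K\geq0:\ \|Ax_K-y^\delta\|\leq\tau\delta\}.
\]
The residual is available from the computation of $g_K$, so the rule has no extra cost.

\begin{theorem}\label{thm:reg}
Let Assumption \ref{ass} hold, let $R=0$, and use the step sizes \eqref{eqn:schedule} with, in addition, $\theta\leq(\tau-1)^2/(128\tau^2)$. Then $K_\delta$ is finite for $\delta>0$, and
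\[
\lim_{\delta\to0^+}\ \sup_{\|y^\delta-y_\dag\|\leq\delta}\|x_{K_\delta}-x_\dag\|=0.
\]
If $x_\dag-x_0=(A^*A)^\nu w$ with $\nu\in(0,\frac12]$, then for all $y^\delta$ with $\|y^\delta-y_\dag\|\leq\delta$,
\[
\|x_{K_\delta}-x_\dag\|\leq C\|w\|^{\frac1{1+2\nu}}\delta^{\frac{2\nu}{1+2\nu}},
\qquad
K_\delta\leq K_0+1+\frac C{c_0}\Big(\frac{\|w\|}{\delta}\Big)^{\frac2{1+2\nu}},
\]
where $C$ depends only on $\tau$.
\end{theorem}

\begin{remark}
The error bound is order-optimal. For the Landweber method, the corresponding bound on the stopping index has $\|A\|^2$ in place of $c_0^{-1}$ \cite{EHN}. The gain $c_0\|A\|^2$ is of order $n/\ln^2n$ for \eqref{eqn:radon} with the golden ratio order. The uniform rates in \cite{JinZhou} hold for $\nu<\frac12$ under a stopping rule that depends on $\nu$, and for \eqref{eqn:radon} with $n$ inner steps they allow step sizes of order at most $n^{-3/2}$. They are valid for every index sequence, which ours are not. Proposition \ref{prop:ex}{\rm(i)} shows that a restriction on the order cannot be avoided.
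\end{remark}

\begin{remark}\label{rem:nonquad}
The data term need not be quadratic. Let $J$ be differentiable and suppose that, for some $\beta\in(0,1]$ and all $x,z\in\operatorname{dom}R$,
\[
\tfrac\beta2\|z-x\|_B^2\leq J(z)-J(x)-\langle J'(x),z-x\rangle\leq\tfrac12\|z-x\|_B^2 .
\]
This covers weighted least squares with data dependent weights in $[\beta,1]$. A sweep of Algorithm \ref{alg:csvrg} is then a sweep for the majorant
\[
\widetilde F(z)=\tfrac12\|z-x_K\|_B^2+J(x_K)+\langle g_K,z-x_K\rangle+R(z),
\]
to which Theorem \ref{thm:main} applies. We have $\widetilde F\geq F$, $\widetilde F(x_K)=F(x_K)$ and $\widetilde F(x_K+\beta(z-x_K))\leq(1-\beta)F(x_K)+\beta F(z)$. Hence \eqref{eqn:main} holds with $\frac\beta2$ in place of $\frac12$.
\end{remark}

\section{Convergence analysis}\label{sec:conv}

Assumption \ref{ass} is in force throughout this section. With independent sampling, the perturbation $N_t(z_t-x_K)$ of the gradient has conditional mean zero. With a fixed order this is lost, since the anchor depends on the whole order. We show instead that the inner iterates form a path of small norm, so that \eqref{eqn:balance} controls the accumulated perturbation.

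\subsection{Estimates on the inner loop}

Fix $K$, and abbreviate $\eta=\eta_K$ and $\Lambda=2n\eta\Gamma_K$. Put $z_t=x_K$ for $t<0$, and let
\[
\Delta_t=z_t-x_K,\qquad f_t=F(z_t)-F(x_K),\qquad t\leq n.
\]
Both vanish for $t\leq0$. We also define $E=E_1+E_2+E_3$, where
\[
E_1=\max_{1\leq h\leq n}\frac1h\sum_{t=1}^n\|\Delta_t-\Delta_{t-h}\|^2,\qquad
E_2=\max_{1\leq t\leq n}\|\Delta_t\|^2,\qquad
E_3=\eta\sum_{t=1}^n\|\Delta_t\|_B^2 .
\]

\begin{lemma}\label{lem:step}
For any $z\in\operatorname{dom}R$ and $0\leq t<n$,
\begin{equation}\label{eqn:step}
2\eta\big(F(z_{t+1})-F(z)\big)+\eta\|z_t-z\|_B^2\leq\|z_t-z\|^2-\|z_{t+1}-z\|^2+2\eta\langle N_t\Delta_t,z_{t+1}-z\rangle .
\end{equation}
\end{lemma}
\begin{proof}
Since $H_t\Delta_t+g_K=J'(z_t)-N_t\Delta_t$, the optimality condition for the proximal map gives
\[
2\eta\big(\langle J'(z_t)-N_t\Delta_t,z_{t+1}-z\rangle+R(z_{t+1})-R(z)\big)\leq\|z_t-z\|^2-\|z_{t+1}-z\|^2-\|z_{t+1}-z_t\|^2 .
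\]
As $J$ is quadratic with Hessian $B$,
\[
\langle J'(z_t),z_{t+1}-z\rangle=J(z_{t+1})-J(z)+\tfrac12\|z_t-z\|_B^2-\tfrac12\|z_{t+1}-z_t\|_B^2 .
\]
The claim follows from $\eta\|B\|\leq1$.
\end{proof}

\begin{lemma}\label{lem:noise}
For all integers $T\leq n$ and $j\leq1$, the path $\psi_t=\Delta_{t+j}\mathbf 1_{\{t<T\}}$ satisfies $\tn\psi_\eta^2\leq E$. Consequently,
\begin{equation}\label{eqn:noise}
\eta\Big|\sum_{0\leq t<T}\langle N_t\Delta_t,\Delta_{t+j}\rangle\Big|\leq\varepsilon E .
\end{equation}
\end{lemma}
\begin{proof}
As a sequence on $\mathbb Z$, $\psi$ is a translate of $(\Delta_t\mathbf 1_{\{t\leq T'\}})_t$ with $T'=T-1+j\leq n$. Hence
\[
\sum_{t\in\mathbb Z}\|\psi_t-\psi_{t-h}\|^2=\sum_{t\leq T'}\|\Delta_t-\Delta_{t-h}\|^2+\sum_{T'-h<t\leq T'}\|\Delta_t\|^2\leq hE_1+hE_2 .
\]
This also holds for $h>n$, since the first sum on the right is then the same as for $h=n$. Moreover, $\eta\sum_t\|\psi_t\|_B^2\leq E_3$. The path $(\Delta_t)_{t=0}^{n-1}$ is the case $T=n$, $j=0$. Thus \eqref{eqn:noise} follows from \eqref{eqn:balance} with $\eta$ in place of $c_0$.
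\end{proof}

The next result is the key estimate. To bound $E_1$, we take earlier iterates as the comparison point in \eqref{eqn:step}. This device is familiar from last iterate bounds for stochastic gradient descent \cite{ShamirZhang} and from time translation estimates for parabolic equations \cite{AltLuckhaus}.

\begin{theorem}\label{thm:Delta}
We have $E\leq14\Lambda$, and each of the quantities
\[
E_3,\qquad \eta\sum_{t=0}^{n-1}\|A_{i_t}\Delta_t\|^2,\qquad \max_{t\leq n}(-2n\eta f_t)
\]
is at most $5\Lambda$.
\end{theorem}
\begin{proof}
By convexity and \eqref{eqn:Gamma},
\[
-f_t\leq2\big(F(x_K)-F(x_K+\tfrac12\Delta_t)\big)\leq2\Gamma_K+\frac{\|\Delta_t\|^2}{4n\eta}.
\]
Thus
\begin{equation}\label{eqn:flow}
-2n\eta f_t\leq\Lambda_1:=2\Lambda+\tfrac12E_2,\qquad t\leq n.
\end{equation}
Take $z=x_K$ in \eqref{eqn:step} and sum over $0\leq t<T$, where $T\leq n$. By \eqref{eqn:flow} and \eqref{eqn:noise},
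\[
\|\Delta_T\|^2+\eta\sum_{t<T}\|\Delta_t\|_B^2\leq\Lambda_1+2\varepsilon E .
\]
So $E_2\leq\Lambda_1+2\varepsilon E$. The same bound holds for $E_3$, because $\eta\|\Delta_n\|_B^2\leq\|\Delta_n\|^2$. The definition of $\Lambda_1$ then gives
\begin{equation}\label{eqn:E23}
\Lambda_1\leq4\Lambda+2\varepsilon E,\qquad \max(E_2,E_3)\leq4\Lambda+4\varepsilon E .
\end{equation}

Now fix $1\leq h\leq n$ and $1\leq T\leq n$. Take $z=z_{T-h}$ in \eqref{eqn:step} and sum over $\max(T-h,0)\leq t<T$. Writing $t=T-j$, we obtain
\[
\|\Delta_T-\Delta_{T-h}\|^2\leq\sum_{j=1}^h\Big(2\eta(f_{T-h}-f_{T-j+1})+2\eta\langle N_{T-j}\Delta_{T-j},\Delta_{T-j+1}-\Delta_{T-h}\rangle\Big),
\]
where the terms with $T-j<0$ are zero. We sum this inequality over $T=1,\ldots,n$. For each $j$, the function values telescope, and \eqref{eqn:flow} gives
\[
2\eta\sum_{T=1}^n(f_{T-h}-f_{T-j+1})=-2\eta\sum_{t=n-h+1}^{n-j+1}f_t\leq\Lambda_1 .
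\]
For each $j$, two applications of \eqref{eqn:noise} give
\[
2\eta\sum_{t=0}^{n-j}\langle N_t\Delta_t,\Delta_{t+1}-\Delta_{t+j-h}\rangle\leq4\varepsilon E .
\]
Therefore $E_1\leq\Lambda_1+4\varepsilon E\leq4\Lambda+6\varepsilon E$. Together with \eqref{eqn:E23}, this yields $E\leq12\Lambda+14\varepsilon E$, and so $E\leq14\Lambda$. Finally, $\eta\sum_{t<n}\|A_{i_t}\Delta_t\|^2\leq E_3+\varepsilon E$ by \eqref{eqn:noise}. The remaining bounds thus follow from \eqref{eqn:flow} and \eqref{eqn:E23}.
\end{proof}

\subsection{Convergence rates}

We can now prove Theorem \ref{thm:main}.

\begin{proof}
Let $\hat z$ be the minimizer in \eqref{eqn:Gamma}, and let $u=\hat z-x_K$. The function minimized there is the sum of a convex function and a quadratic with Hessian $B+(n\eta)^{-1}I$. Hence $\|u\|^2+n\eta\|u\|_B^2\leq\Lambda$, and the constant path $\psi=(u,\ldots,u)$ satisfies
\[
\tn\psi_\eta^2=2\|u\|^2+n\eta\|u\|_B^2\leq2\Lambda .
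\]
Sum \eqref{eqn:step} with $z=\hat z$ over $0\leq t<n$, and note that $z_{t+1}-\hat z=\Delta_{t+1}-u$. The convexity of $F$, Lemma \ref{lem:noise}, \eqref{eqn:balance} and Theorem \ref{thm:Delta} give
\[
2n\eta\big(F(x_{K+1})-F(\hat z)\big)\leq\|u\|^2+2\varepsilon\big(E+\sqrt{2\Lambda E}\big)\leq\|u\|^2+40\varepsilon\Lambda .
\]
Since $F(\hat z)+(2n\eta)^{-1}\|u\|^2=F(x_K)-\Gamma_K$ and $40\varepsilon\leq\frac12$, this proves \eqref{eqn:main}.
\end{proof}

In particular,
\begin{equation}\label{eqn:Lambda}
\Lambda\leq4n\eta_K\big(F(x_K)-F(x_{K+1})\big).
\end{equation}
Without strong convexity we also need to control the distance to a minimizer.

\begin{lemma}\label{lem:fejer}
Let $x_*$ minimize $F$, and let $\epsilon_K=F(x_K)-F_*$. Then
\[
\|x_{K+1}-x_*\|^2+n\eta_K\epsilon_K\leq\|x_K-x_*\|^2+64n\eta_K(\epsilon_K-\epsilon_{K+1}).
\]
\end{lemma}
\begin{proof}
Let $e=x_K-x_*$, so that $z_t-x_*=e+\Delta_t$. Expanding the square gives
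\[
2\langle N_t\Delta_t,e\rangle-\|e+\Delta_t\|_B^2\leq-\|e\|_B^2-2\langle A_{i_t}\Delta_t,A_{i_t}e\rangle .
\]
Every equation occurs exactly once in a sweep, so $\sum_t\|A_{i_t}e\|^2=n\|e\|_B^2$. Thus, by Theorem \ref{thm:Delta},
\[
2\eta\sum_{t=0}^{n-1}|\langle A_{i_t}\Delta_t,A_{i_t}e\rangle|\leq10\Lambda+\tfrac12n\eta\|e\|_B^2 .
\]
Now sum \eqref{eqn:step} with $z=x_*$ over $0\leq t<T$, and use $2\eta(F(z_{t+1})-F_*)\geq2\eta\epsilon_K-5\Lambda/n$ and \eqref{eqn:noise}. This yields
\[
\|z_T-x_*\|^2+2T\eta\epsilon_K+T\eta\|e\|_B^2\leq\|e\|^2+16\Lambda+\tfrac12n\eta\|e\|_B^2 .
\]
The claim follows by averaging over $T=1,\ldots,n$ and applying \eqref{eqn:Lambda}.
\end{proof}

Next we prove Corollary \ref{cor:rate}.

\begin{proof}
(i) The step sizes \eqref{eqn:schedule} satisfy $0\leq\eta_k-\eta_{k-1}\leq\theta\eta_k$. Summation by parts gives
\[
\sum_{k<K}\eta_k(\epsilon_k-\epsilon_{k+1})\leq\eta_0\epsilon_0+\theta\sum_{k<K}\eta_k\epsilon_k .
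\]
Since $\theta\leq\frac1{128}$ and $n\eta_0\leq\theta/L$, summing Lemma \ref{lem:fejer} yields $n\sum_{k<K}\eta_k\epsilon_k\leq2\|x_0-x_*\|^2+\epsilon_0/L$. By Theorem \ref{thm:main}, $\epsilon_k$ is nonincreasing, and (i) follows.

(ii) Take $z=x_K+\vartheta^2(x_*-x_K)$ in \eqref{eqn:Gamma}. Strong convexity and the identity $\alpha\vartheta^2=\mu(1-\vartheta^2)$ give $\Gamma_K\geq\vartheta^2\epsilon_K$. Now apply Theorem \ref{thm:main}.

(iii) Let $V_j=F(u_j)-F_*+\frac\mu2\|v_j-x_*\|^2$, and let $\hat u$ be the minimizer of $G=F+\frac\alpha2\|\cdot-a_j\|^2$. The point $\bar u=(1-\vartheta)u_j+\vartheta x_*$ satisfies $a_j-\bar u=\vartheta\big(\frac{v_j+\vartheta u_j}{1+\vartheta}-x_*\big)$. Hence
\[
\tfrac\alpha2\|\bar u-a_j\|^2\leq\tfrac\mu2(1-\vartheta)\big(\|v_j-x_*\|^2+\vartheta\|u_j-x_*\|^2\big).
\]
The strong convexity of $G$ and of $F$ then gives
\[
G(\hat u)-F_*+\tfrac{\alpha+\mu}2\|\hat u-\bar u\|^2\leq G(\bar u)-F_*\leq(1-\vartheta)V_j .
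\]
Moreover, $G(u_j)-G(\hat u)\leq F(u_j)-F_*+\frac\mu2\|u_j-v_j\|^2\leq3V_j$. By (ii) applied to $G$, each sweep multiplies the gap in $G$ by at most $\frac34$. Therefore
\[
\tfrac{\alpha+\mu}2\|u_{j+1}-\hat u\|^2\leq G(u_{j+1})-G(\hat u)\leq\tfrac1{32}\vartheta^2V_j .
\]
Since $u_{j+1}-\bar u=\vartheta(v_{j+1}-x_*)$, we have $V_{j+1}\leq G(u_{j+1})-F_*+\frac{\alpha+\mu}2\|u_{j+1}-\bar u\|^2$. The triangle inequality now yields
\[
\sqrt{V_{j+1}}\leq\big(\sqrt{1-\vartheta}+\tfrac14\vartheta\big)\sqrt{V_j}\leq(1-\tfrac14\vartheta)\sqrt{V_j}.
\]
As $V_0\leq2(F(x_0)-F_*)$, this proves (iii).
\end{proof}

\subsection{Regularizing property}

In this part the assumptions of Theorem \ref{thm:reg} hold, and $C$ denotes a constant depending only on $\tau$. Let
\[
r_K=Ax_K-y^\delta,\qquad D_K=\big(\|r_K\|^2-\|r_{K+1}\|^2\big)^{\frac12},\qquad \theta_K=\eta_K/s_K .
\]
The sequence $\theta_K=\min(\theta,c_0/s_K)$ is nonincreasing, and $\theta_{K_0+j}\leq(\theta^{-1}+j)^{-1}$. Since $\theta\leq(32\ell^2)^{-1}$,
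\begin{equation}\label{eqn:theta}
\sum_{K\geq0}\theta_K^{3/2}\leq2\sqrt\theta\ln(n/\theta)+3\sqrt\theta\leq2 .
\end{equation}
We first show that a sweep is an implicit Landweber step with a perturbed residual.

\begin{lemma}\label{lem:implicit}
With $\gamma_K=\frac{n+1}{2n}\eta_K$, there is a $\zeta_K\in Y$ such that
\[
x_{K+1}=x_K-\gamma_KA^*(r_{K+1}+\zeta_K),\qquad\|\zeta_K\|\leq10D_K .
\]
\end{lemma}
\begin{proof}
For $R=0$ we have $\Delta_T=-\eta Tg_K-\eta\sum_{t<T}H_t\Delta_t$. Averaging over $T=1,\ldots,n$ gives $x_{K+1}-x_K=-\gamma_KA^*(r_K+v)$, where $v\in Y$ has the components $v_{i_t}=\frac{2(n-t)}{n+1}A_{i_t}\Delta_t$. By \eqref{eqn:Lambda}, $\Lambda\leq2\eta D_K^2$. Hence Theorem \ref{thm:Delta} implies $\|v\|^2\leq40D_K^2$ and
\[
\|r_{K+1}-r_K\|^2=n\|x_{K+1}-x_K\|_B^2\leq\eta^{-1}E_3\leq10D_K^2 .
\]
Take $\zeta_K=v+r_K-r_{K+1}$.
\end{proof}

\begin{lemma}\label{lem:bench}
Let $\hat x=x_0+A^*\lambda$ satisfy $\|A\hat x-y^\delta\|\leq\hat\delta:=\frac{\tau+1}2\delta$. Then $s_K\leq C\|\lambda\|/\delta$ for all $K<K_\delta$, the index $K_\delta$ is finite, and $\|x_{K_\delta}-\hat x\|^2\leq C\|\lambda\|\delta$.
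\end{lemma}
\begin{proof}
If $\lambda=0$, then $K_\delta=0$ and there is nothing to prove. Otherwise let $\lambda_0=-\lambda$ and $\lambda_{K+1}=\lambda_K-\gamma_K(r_{K+1}+\zeta_K)$. By Lemma \ref{lem:implicit}, $x_K-\hat x=A^*\lambda_K$, and
\[
(I+\gamma_KAA^*)\lambda_{K+1}=\lambda_K-\gamma_K(A\hat x-y^\delta+\zeta_K).
\]
Hence $\|\lambda_K\|\leq m_K$, where $m_0=\|\lambda\|$ and $m_{K+1}=m_K+\eta_K(\hat\delta+10D_K)$. In particular,
\begin{equation}\label{eqn:interp}
\|x_K-\hat x\|^2=\langle\lambda_K,A(x_K-\hat x)\rangle\leq m_K(\|r_K\|+\hat\delta).
\end{equation}

Let $a=\frac{\tau-1}{2\tau}$, $b=\frac{a^2}{32}$ and $\rho_K=\|r_K\|/m_K$. Then $\theta\leq b$, and $\hat\delta\leq(1-a)\|r_K\|$ for $K<K_\delta$. We claim that for all $K<K_\delta$,
\begin{equation}\label{eqn:ind}
\rho_K\leq\frac1{bs_K}\qquad\mbox{and}\qquad\|r_{K+1}\|\leq\frac{\|r_K\|}{1+b\eta_K\rho_K}.
\end{equation}
The first inequality holds for $K=0$, because $a\|r_0\|\leq\|AA^*\lambda\|\leq m_0/s_0$. Suppose that it holds for some $K<K_\delta$. Then $u:=\eta_K\rho_K\leq\theta/b\leq1$. By \eqref{eqn:interp}, the point $z=x_K+\frac{au}4(\hat x-x_K)$ satisfies
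\[
\|Az-y^\delta\|\leq\big(1-\tfrac14a^2u\big)\|r_K\|,\qquad\eta_K^{-1}\|z-x_K\|^2\leq\tfrac18a^2u\|r_K\|^2 .
\]
Theorem \ref{thm:main} thus gives $2D_K^2\geq2n\Gamma_K\geq\frac18a^2u\|r_K\|^2$, i.e., $\|r_{K+1}\|^2\leq(1-2bu)\|r_K\|^2$. This implies the second inequality in \eqref{eqn:ind}. Since $m_{K+1}\geq m_K$, we also get $\rho_{K+1}\leq(\rho_K^{-1}+b\eta_K)^{-1}\leq(bs_{K+1})^{-1}$, which completes the induction.

It remains to bound $m_K$ for finite $K$ with $1\leq K\leq K_\delta$. We have
\[
\ln\frac{m_K}{m_0}\leq\sum_{k<K}\frac{\eta_k\hat\delta}{m_k}+10\sum_{k<K}\frac{\eta_kD_k}{m_k}=:{\rm I}_1+10\,{\rm I}_2 .
\]
By \eqref{eqn:ind}, $b\eta_k/m_k\leq\|r_{k+1}\|^{-1}-\|r_k\|^{-1}$ for $k<K-1$, and the last term of ${\rm I}_1$ is at most $\eta_{K-1}\rho_{K-1}\leq1$. Hence ${\rm I}_1\leq b^{-1}+1$. For ${\rm I}_2$, let $w_k=\sqrt{\theta_k}s_k^2$. Then
\[
\frac{\eta_k^2}{w_k}=\theta_k^{3/2},\qquad w_k-w_{k-1}\leq2\theta_{k-1}^{3/2}s_k^2,\qquad\frac{D_k^2}{m_k^2}\leq\rho_k^2-\rho_{k+1}^2 .
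\]
The Cauchy--Schwarz inequality, summation by parts, \eqref{eqn:theta} and \eqref{eqn:ind} give
\[
{\rm I}_2^2\leq2\sum_{k<K}w_k(\rho_k^2-\rho_{k+1}^2)\leq2\Big(w_0\rho_0^2+\sum_{k=1}^{K-1}(w_k-w_{k-1})\rho_k^2\Big)\leq10b^{-2}.
\]
Thus $m_K\leq C\|\lambda\|$. For $K<K_\delta$, \eqref{eqn:ind} now gives $s_K\leq m_K/(b\tau\delta)\leq C\|\lambda\|/\delta$. Since $s_K\to\infty$, the index $K_\delta$ is finite. The error bound follows from \eqref{eqn:interp}.
\end{proof}

Finally, we prove Theorem \ref{thm:reg}.

\begin{proof}
For $\beta>0$, let $\Pi_\beta$ be the spectral projection of $A^*A$ for the interval $[0,\beta]$, and let $\hat x=x_\dag-\Pi_\beta(x_\dag-x_0)$. Then $\hat x=x_0+A^*\lambda$, with $\lambda=A(A^*A)^{-1}(I-\Pi_\beta)(x_\dag-x_0)$, where the inverse is taken on the range of $I-\Pi_\beta$. Under the source condition,
\[
\|\lambda\|\leq\beta^{\nu-\frac12}\|w\|,\qquad\|\hat x-x_\dag\|\leq\beta^\nu\|w\|,\qquad\|A(\hat x-x_\dag)\|\leq\beta^{\nu+\frac12}\|w\| .
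\]
We may assume $w\neq0$, and choose $\beta$ such that $\beta^{\nu+\frac12}\|w\|=\frac{\tau-1}2\delta$. Lemma \ref{lem:bench} then gives $\|x_{K_\delta}-x_\dag\|\leq C\beta^\nu\|w\|$, and $c_0(K-K_0)\leq s_K\leq C/\beta$ for $K<K_\delta$. These are the two asserted bounds.

Without a source condition, fix $M>0$ and take $\beta=M^2\delta^2$. Since $x_\dag-x_0$ is orthogonal to the null space of $A$, we have $\|\hat x-x_\dag\|\to0$ as $\delta\to0^+$. Hence $\|A(\hat x-x_\dag)\|\leq M\delta\|\hat x-x_\dag\|\leq\frac{\tau-1}2\delta$ for small $\delta$. Moreover, $\|\lambda\|\delta\leq\|x_\dag-x_0\|/M$. By Lemma \ref{lem:bench},
\[
\limsup_{\delta\to0^+}\ \sup_{\|y^\delta-y_\dag\|\leq\delta}\|x_{K_\delta}-x_\dag\|^2\leq CM^{-1}\|x_\dag-x_0\| .
\]
Letting $M\to\infty$ finishes the proof.
\end{proof}

\section{Examples and discussions}\label{sec:ex}

The following examples delimit the results of Section \ref{sec:main}. All of them have scalar equations, $R=0$, zero data and a constant step size $c_0$. Part (iii) uses the matrix of Sun and Ye \cite{SunYe}.

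\begin{proposition}\label{prop:ex}
The following statements hold.
\begin{itemize}
\item[\rm(i)] For even $n$, there are a system with $L=1$ and an order for which cSVRG diverges whenever $32/n<c_0\leq1$.
\item[\rm(ii)] For $n=r8^r$, $r\in\mathbb N$, there is a system with $L=1$ such that, for at least a fraction $1-2^{-r}$ of the orders, cSVRG diverges whenever $64/\log_2n<c_0\leq1$.
\item[\rm(iii)] Let $n\geq4$, $X=\mathbb R^n$ and $AA^*=\mathbf 1\mathbf 1^T+\epsilon I$, with $\epsilon>0$ sufficiently small. For every order and every $c_0\in(0,2]$, a sweep of the cyclic iteration $z_{t+1}=z_t-c_0H_tz_t$ has spectral radius at least $1-16\epsilon/n$.
\end{itemize}
\end{proposition}
\begin{proof}
For (i) and (ii), let $X=\mathbb R^{n/r}$ and $x_0=(1,\ldots,1)$. Each $A_i$ evaluates one coordinate, and each coordinate is evaluated by $r$ equations. The iteration then decouples. In a given coordinate, $\Delta_t$ equals $-Q_tr/n$ times the value of the anchor. Here $Q_0=0$, $Q_{t+1}=(1-c_0)Q_t+c_0$ if the coordinate is visited at step $t$, and $Q_{t+1}=Q_t+c_0$ otherwise. In particular, $Q_t\geq0$.

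Call the coordinate \emph{late} if it is not visited at any step $t<n/2$. Then $Q_t=c_0t$ for $t\leq n/2$. So each sweep multiplies this coordinate by
\[
1-rn^{-2}\sum_{t=1}^nQ_t\leq1-\tfrac18c_0r,
\]
which is less than $-1$ if $c_0r>16$. For (i), take $r=n/2$ and sort the equations by coordinate.

For (ii), note that $r\geq\frac14\log_2n$. In a uniformly random order, a given coordinate is late with probability $P=\prod_{k=0}^{r-1}\frac{n/2-k}{n-k}\geq4^{-r}$. Two given coordinates are both late with probability at most $P^2$. Hence the number of late coordinates has mean $8^rP\geq2^r$, and its variance is at most its mean. By Chebyshev's inequality, it vanishes with probability at most $2^{-r}$.

For (iii), all orders are equivalent by symmetry. Write the iterate as $A^*\lambda$. Each step changes one entry of $\lambda$, and the successive entries obey
\[
\lambda_{t+n}=\lambda_t-c_0\Big(\epsilon\lambda_t+\sum_{j=0}^{n-1}\lambda_{t+j}\Big).
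\]
So the sweep has the eigenvalue $\chi^n$ for every root $\chi$ of the monic polynomial $(\chi^n-1)\big(1+\frac{c_0}{\chi-1}\big)+c_0\epsilon$. As $\epsilon\to0$, one root tends to $e^{2\pi{\rm i}/n}$, uniformly in $c_0\in(0,2]$. For small $\epsilon$, this root satisfies $|\operatorname{Im}(\chi-1)^{-1}|\geq\frac14\cot\frac\pi n\geq\frac n{16}$. Thus
\[
|\chi^n-1|=\epsilon\,\big|c_0^{-1}+(\chi-1)^{-1}\big|^{-1}\leq16\epsilon/n .\qedhere
\]
\end{proof}

Part (i) shows that a bad order destroys the acceleration. Part (ii) shows that the step size in Theorem \ref{thm:order}(i) is optimal up to a factor of order $\ln^2n$. In (iii), cyclic Kaczmarz needs of the order of $n/\epsilon$ sweeps or more to halve the error asymptotically, whatever the order and the relaxation parameter. For the same system, $J$ is $\epsilon/n$-strongly convex, and by symmetry Theorem \ref{thm:order}(i) applies to every order. By Corollary \ref{cor:rate}(ii), cSVRG halves the objective in $\mathcal O(\epsilon^{-1}\ln^3n)$ sweeps. Thus variance reduction is needed for the acceleration even when the data are consistent.

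\section{Concluding remarks}\label{sec:conc}

We have shown that the acceleration of SVRG for linear inverse problems comes from the distribution of the equations along a sweep, and does not require resampling. A single shuffle, or the golden ratio order in parallel beam tomography, gives a deterministic method with the complexity of the randomized ones and with worst-case regularization guarantees.

The results describe the dependence on $n$. The absolute constants are far too conservative for choosing step sizes in practice, and the exact power of the logarithm remains open. The proofs use the averaged anchor point, and do not cover the last iterate anchor studied in \cite{JinZhou}. It would also be useful to verify \eqref{eqn:balance} for the Herman--Meyer order \cite{HermanMeyer} and for cone beam geometries, and to treat data terms beyond Remark \ref{rem:nonquad}.

\appendix

\section{Proof of Theorem \ref{thm:order}}\label{app:order}

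We show that $c_*=10^{-7}$ is admissible. The first step replaces $[\cdot]$ by a smaller Hilbert norm. For a path $\phi$ and $k\in\mathbb Z/n\mathbb Z$, let
\[
\hat\phi_k=n^{-\frac12}\sum_{t=0}^{n-1}e^{-2\pi{\rm i}kt/n}\phi_t,\qquad\mu_k=\frac{1+|k|_n}{n\ell},
\]
where $\hat\phi_k$ lies in the complexification of $X$. Let $\mathsf M$ be the real symmetric circulant $n\times n$ matrix with the eigenvalues $\mu_k$.

\begin{lemma}\label{lem:fourier}
For every path $\phi$, we have $\langle(\mathsf M\otimes I)\phi,\phi\rangle=\sum_k\mu_k\|\hat\phi_k\|^2\leq[\phi]^2$. Moreover, $(\mathsf M^{-1})_{tt}\leq2\ell^2$ for all $t$.
\end{lemma}
\begin{proof}
Let $1\leq h\leq n$ and $\chi_t=\phi_t-\phi_{t-h}$ for $t\in\mathbb Z$. For $0\leq t<n$, the periodic difference $\phi_t-\phi_{(t-h)\bmod n}$ equals $\chi_t+\chi_{t+n}$. By Parseval's identity,
\[
\sum_k4\sin^2(\pi kh/n)\|\hat\phi_k\|^2\leq2h[\phi]^2 .
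\]
Let $I_h=\{k:\frac14<h|k|_n/n\leq\frac12\}$. For $k\in I_h$ we have $4\sin^2(\pi kh/n)\geq2$ and $(1+|k|_n)/n\leq1/h$. Hence $\ell\sum_{k\in I_h}\mu_k\|\hat\phi_k\|^2\leq[\phi]^2$. The sets $I_h$, with $h\leq n/2$ a power of two, cover all $k\neq0$, and there are at most $\ell-1$ of them. For $k=0$, the choice $h=n$ in the definition of $[\phi]$ gives
\begin{equation}\label{eqn:l2}
\|\hat\phi_0\|^2\leq\sum_t\|\phi_t\|^2\leq\tfrac n2[\phi]^2 .
\end{equation}
This proves the first claim. Finally, $(\mathsf M^{-1})_{tt}=n^{-1}\sum_k\mu_k^{-1}\leq\ell(1+2\ln n)\leq2\ell^2$.
\end{proof}

We also use the Bernstein inequality for combinatorial matrix sums of Mackey, Jordan, Chen, Farrell and Tropp \cite[Corollary 10.3]{Mackey}, applied to both signs.

\begin{lemma}\label{lem:bernstein}
Let $Z_{t,i}$, $0\leq t,i<n$, be Hermitian $m\times m$ matrices with $\sum_{t,i}Z_{t,i}=0$ and $\|Z_{t,i}\|\leq\rho$, and let $\sigma^2=n^{-1}\|\sum_{t,i}Z_{t,i}^2\|$. For a uniformly random order and any $s>0$,
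\[
\mathbb P\Big(\Big\|\sum_tZ_{t,i_t}\Big\|\geq s\Big)\leq2m\exp\Big(-\frac{s^2}{12\sigma^2+4\sqrt2\rho s}\Big).
\]
\end{lemma}

Now we prove part (i) of Theorem \ref{thm:order}. The point is that \eqref{eqn:balance} is linear in the operators $H_t$, although a sweep involves their products.

\begin{proof}
Split $A_i^*A_i=G_i+G_i'$, where $G_i$ is the spectral part with eigenvalues above $L/n$. Then $0\leq G_i'\leq(L/n)I$. By \eqref{eqn:l2}, the $G_i'$ contribute at most $\frac12c_0L[\phi][\psi]\leq\frac\varepsilon2[\phi][\psi]$ to the left side of \eqref{eqn:balance}, for every order.

Let $V$ be the sum of the ranges of the $G_i$, so that $\dim V\leq d$, and let $\bar G=n^{-1}\sum_iG_i\leq B$. On $\mathbb R^n\otimes V$, with $e_t$ the standard basis vectors of $\mathbb R^n$, define
\[
\mathcal W=\mathsf M\otimes I+c_0I\otimes\bar G,\qquad
S_{t,i}=c_0\mathcal W^{-\frac12}(e_te_t^T\otimes G_i)\mathcal W^{-\frac12},\qquad
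Z_{t,i}=\frac1n\sum_{i'}S_{t,i'}-S_{t,i}.
\]
By Lemma \ref{lem:fourier}, the projection of a path $\phi$ onto $\mathbb R^n\otimes V$ has $\mathcal W$-norm at most $\tn\phi_{c_0}$. Hence the order is $c_0$-balanced if $\|\sum_tZ_{t,i_t}\|\leq\frac\varepsilon2$.

The matrices $S_{t,i}$ are positive semidefinite. Since $\mathcal W^{-1}\leq\mathsf M^{-1}\otimes I$,
\[
\|S_{t,i}\|=c_0\big\|(e_t^T\otimes G_i^{\frac12})\mathcal W^{-1}(e_t\otimes G_i^{\frac12})\big\|\leq2c_0L\ell^2=:\rho .
\]
Thus $\|Z_{t,i}\|\leq\rho$ and $\sum_iZ_{t,i}=0$. Moreover,
\[
\frac1n\sum_{t,i}Z_{t,i}^2\leq\frac1n\sum_{t,i}S_{t,i}^2\leq\frac\rho n\sum_{t,i}S_{t,i}=\rho\,\mathcal W^{-\frac12}(c_0I\otimes\bar G)\mathcal W^{-\frac12}\leq\rho I .
\]
By Lemma \ref{lem:bernstein} with $s=\varepsilon/2$, the fraction of unbalanced orders is at most $2nd\exp(-\varepsilon^2/(72\rho))$. This is at most $p$, because $\rho\leq2c_*/\ln(2nd/p)$ and $144c_*\leq\varepsilon^2$.
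\end{proof}

Last, we prove part (ii).

\begin{proof}
Let $\mathcal W=\mathsf M\otimes I+c_0I\otimes B$ and $\mathcal N=\operatorname{diag}(N_0,\ldots,N_{n-1})$. By Lemma \ref{lem:fourier}, it suffices to prove $c_0\|\mathcal W^{-\frac12}\mathcal N\mathcal W^{-\frac12}\|\leq\varepsilon$. We may do so over the complex numbers. The hypothesis implies that $q$ and $n$ are coprime.

The operator $A_i^*A_i$ averages a function over the chords perpendicular to $\omega_i$. So it is the orthogonal projection onto the functions of $\xi\cdot\omega_i$. We recall its classical decomposition \cite{LoganShepp,Natterer}. The space $X$ is the orthogonal sum of the spaces $X_m$ of orthogonal polynomials of degree $m$ on $\Omega$. Each $X_m$ has an orthonormal basis of Zernike polynomials $\varphi_{m,k}$, $0\leq k\leq m$, with angular frequency $m-2k$. With $U_m$ the Chebyshev polynomials of the second kind, the functions
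\[
\pi^{-\frac12}U_m(\xi\cdot\omega_i)=(m+1)^{-\frac12}\sum_{k=0}^me^{-{\rm i}(m-2k)\pi i/n}\varphi_{m,k}(\xi),\qquad m\geq0,
\]
form an orthonormal basis of the range of $A_i^*A_i$. Thus each $X_m$ is invariant, and we may fix $m$.

Let $r=\min(m+1,n)$. Grouping the indices $k$ modulo $n$, we find that on $X_m$,
\[
H_t=v_tv_t^*,\qquad v_t=\sum_{k=0}^{r-1}\sqrt{b_k}\,e^{2\pi{\rm i}qkt/n}\varphi_k,\qquad B=\sum_{k=0}^{r-1}b_k\varphi_k\varphi_k^*,
\]
with orthonormal $\varphi_k$ and $0<b_k\leq2/r$. It suffices to consider paths in the span of the $\varphi_k$. Let $a_{j,k}=\varphi_k^*\hat\phi_{j+qk}$. Parseval's identity gives
\[
\langle\mathcal N\phi,\phi\rangle=\sum_j\Big(\sum_kb_k|a_{j,k}|^2-\Big|\sum_k\sqrt{b_k}a_{j,k}\Big|^2\Big),\qquad
\langle\mathcal W\phi,\phi\rangle=\sum_{j,k}(\mu_{j+qk}+c_0b_k)|a_{j,k}|^2 .
\]
Hence $c_0\mathcal W^{-\frac12}\mathcal N\mathcal W^{-\frac12}$ is unitarily equivalent to the direct sum over $j$ of the matrices
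\[
\operatorname{diag}(u_k^2)-uu^T,\qquad u_k=\Big(\frac{c_0b_k}{\mu_{j+qk}+c_0b_k}\Big)^{\frac12}\leq1 .
\]

Fix $j$. By hypothesis, the $r$ points $j+qk$ have mutual distances at least $n/(\kappa r)$ modulo $n$. Enumerate the indices as $k_0,k_1,\ldots,k_{r-1}$ by increasing $|j+qk|_n$. Then $|j+qk_l|_n\geq ln/(2\kappa r)$, and so $u_{k_l}^2\leq4\kappa c_0\ell/l$ for $l\geq1$. Let $u'$ be the vector $u$ with the entry $k_0$ set to zero. Then
\[
\|u'\|^2\leq4\kappa c_0\ell(1+\ln n)\leq4\kappa c_0\ell^2\leq4c_* .
\]
Finally,
\[
uu^T-\operatorname{diag}(u_k^2)=u_{k_0}\big(e_{k_0}u'^T+u'e_{k_0}^T\big)+\big(u'u'^T-\operatorname{diag}(u_k'^2)\big)
\]
has norm at most $\|u'\|+\|u'\|^2\leq2\sqrt{c_*}+4c_*\leq\varepsilon$. This bound is independent of $j$ and $m$, which proves (ii).
\end{proof}

\end{document}
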